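\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{Quasisymmetric maps on unions of line segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30L10 (Primary) 42B25, 28A78 (Secondary)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Cd}{\dim_{\mathrm{C}}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
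\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract} I show that every union of line segments in $\R^{n}$ is minimal for conformal dimension: no quasisymmetric map can lower its Hausdorff dimension. No assumption is made on the positions, lengths or directions of the segments, or on measurability. Moreover, a set containing a segment in every direction of a set $S \subset S^{n - 1}$ has conformal dimension at least $1 + \Hd S$, and this is sharp.

These results extend Orponen's bounds for Kakeya sets, and the theorem of Bishop and Tyson on parallel segments. The proof uses, as a black box, the Kakeya maximal function estimate in all dimensions, obtained in a recent preprint of OpenAI.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d_{X})$ and $(Y,d_{Y})$ be metric spaces, and let $\eta$ be an increasing homeomorphism of $[0,\infty)$. A homeomorphism $g \colon X \to Y$ is \emph{quasisymmetric}, with distortion function $\eta$, if
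\begin{displaymath} d_{X}(x,y) \leq t \, d_{X}(x,z) \quad \Longrightarrow \quad d_{Y}(g(x),g(y)) \leq \eta(t) \, d_{Y}(g(x),g(z)) \end{displaymath}
for all $x,y,z \in X$ and $t > 0$. Such maps can change Hausdorff dimension. The \emph{conformal dimension} $\Cd X$ is the infimum of $\Hd Y$ over all quasisymmetric images $Y$ of $X$, and $X$ is called \emph{minimal} if $\Cd X = \Hd X$.

Which sets are minimal? The basic examples contain many curves. C. Bishop and J. Tyson \cite{BT} proved that $Z \times [0,1]$ is minimal for every compact set $Z \subset \R^{n - 1}$; see H. Hakobyan's paper \cite{Ha} for generalisations. Such a product is a union of parallel segments. Once the segments point in different directions, they can overlap heavily, and a quasisymmetric map may try to place the length of the image curves precisely where the overlap is greatest.

The non-parallel problem was taken up by T. Orponen \cite{Or} for \emph{Kakeya sets}, that is, for sets in $\R^{n}$ containing unit segments in a positive measure set of directions. He proved that their conformal dimension is at least $\max\{(n + 2)/2,(4n + 3)/7\}$. His tool was the Kakeya maximal function
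\begin{displaymath} M_{\delta}f(e) := \sup_{T} \frac{1}{|T|} \int_{T} |f|, \qquad e \in S^{n - 1}, \end{displaymath}
where $T$ runs over the tubes of length $1$ and radius $\delta$ parallel to $e$. He also showed that the bound improves to $n$, if the following estimate, long known as the Kakeya maximal function conjecture, holds in $\R^{n}$.

\begin{thm}[Kakeya maximal estimate]\label{kakeya} For all $k \geq 1$, $\epsilon > 0$ and $0 < \delta < 1$,
\begin{equation}\label{K} \|M_{\delta}f\|_{L^{k + 1}(S^{k})} \leq C(k,\epsilon) \delta^{-\epsilon} \|f\|_{L^{k + 1}(\R^{k + 1})}. \end{equation}
\end{thm}

The planar case is due to A. C\'ordoba \cite{Co}, and the three-dimensional case to OpenAI \cite{OA1}. The general case follows from a logarithmic Kakeya estimate in OpenAI's preprint on local smoothing \cite[Corollary 9.1]{OA2}; I rely on the account of this in \cite[Section 1]{HLS}. These preprints are very recent, and I do not reprove \eqref{K} here. It is the only deep input in the paper, and Theorem \ref{main} below records exactly how it is used.

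So, combining \cite{Or} with Theorem \ref{kakeya}, Kakeya sets in $\R^{n}$ have conformal dimension $n$. In other words, they are minimal. The purpose of this paper is to show that minimality does not depend on having many directions, or on having full dimension. It holds for all unions of segments.

\begin{definition} A \emph{segment} is a closed line segment of positive length. For a non-empty family $\calL$ of segments in $\R^{n}$, $n \geq 2$, let $E = E(\calL)$ be the union of the segments, let $\widehat{E} = \widehat{E}(\calL)$ be the union of the lines containing them, and let $S = S(\calL) \subset S^{n - 1}$ be the set of their directions. \end{definition}

The first main result is the following.

\begin{thm}\label{mainDim} For every non-empty family of segments in $\R^{n}$,
\begin{displaymath} \Cd E = \Hd E = \Hd \widehat{E} \geq 1 + \Hd S. \end{displaymath}
In particular, every union of segments is minimal for conformal dimension. \end{thm}

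The relations between the three Hausdorff dimensions are known to be tied to the Kakeya conjecture, by the work of T. Keleti \cite{Ke} and of Keleti and A. M\'ath\'e \cite{KM}. The new statement is the one about $\Cd E$. Straightness matters here. The Sierpi\'nski gasket is a union of rectifiable arcs, and has Hausdorff dimension $\log 3/\log 2$, but its conformal dimension is $1$, see \cite{TW}.

Conformal dimension is monotone under inclusion, so Theorem \ref{mainDim} gives lower bounds for arbitrary sets:

\begin{cor}\label{corDir} Let $F \subset \R^{n}$. If $F$ contains a segment in every direction of a non-empty set $S \subset S^{n - 1}$, then $\Cd F \geq 1 + \Hd S$. If every point of a set $P \subset \R^{n}$ lies on a line which contains a segment of $F$, then $\Cd F \geq \Hd P$. \end{cor}

The first bound is sharp for every $S$, as shown by the cone $\{te : e \in S, \, 0 \leq t \leq 1\}$.

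Theorem \ref{mainDim} is deduced from the second main result. As in \cite{Or}, it has a parameter $u \geq 1$, which measures how much the map increases the dimension of the individual segments. I write $\calH^{u}_{\infty}$ for $u$-dimensional Hausdorff content.

\begin{thm}\label{main} Let $k,m \geq 1$ be integers, and assume that \eqref{K} holds in $\R^{k + 1}$ for all $\epsilon > 0$. Let $\calL$ be a family of segments in $\R^{n}$ with
\begin{equation}\label{big} \max\{\Hd \widehat{E} - 1, \Hd S\} > k/m. \end{equation}
Let $u \geq 1$, and let $g \colon E \to X$ be a quasisymmetric homeomorphism onto a metric space such that
\begin{equation}\label{stretch} \inf_{L' \subset L} \frac{\calH^{u}_{\infty}(g(L'))}{(\diam g(L'))^{u}} > 0 \qquad \text{for every } L \in \calL, \end{equation}
where $L'$ runs over the subsegments of $L$. Then $\Hd X \geq u(1 + k/m)$. \end{thm}

For $u = 1$, the hypothesis \eqref{stretch} always holds, because the $1$-dimensional content of a connected set equals its diameter.

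\begin{proof}[Proof of Theorem \ref{mainDim}] Write $D := \max\{\Hd \widehat{E},1 + \Hd S\}$. If $D > 1$, apply Theorems \ref{kakeya} and \ref{main} with $u = 1$, and let $k/m$ increase to $D - 1$. This gives $\Cd E \geq D$. The same bound holds if $D = 1$, since every homeomorphic image of $E$ contains an arc. Hence
\begin{displaymath} \Cd E \geq D \geq \Hd \widehat{E} \geq \Hd E \geq \Cd E, \end{displaymath}
and equality holds throughout. \end{proof}

The same argument, with $u > 1$, limits the size of the family of segments which a quasisymmetry can stretch uniformly:

\begin{cor}\label{corStretch} Let $\calL$ be a non-empty family of segments, and let $g \colon E \to X$ be a quasisymmetric homeomorphism satisfying \eqref{stretch}. Then $\Hd X \geq u \Hd E \geq u(1 + \Hd S)$. \end{cor}

The first inequality is an equality when $X$ is the snowflake $(E,|x - y|^{1/u})$. For $u > 1$, the hypothesis \eqref{stretch} is stronger than the condition $\calH^{u}(g(L)) > 0$ used for Kakeya sets in \cite{Or}. I have not been able to decide whether that weaker condition is enough in Corollary \ref{corStretch}.

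Why is Theorem \ref{mainDim} not a direct consequence of \eqref{K}? Suppose that the directions carry a Frostman measure of dimension $\sigma$. The argument of \cite{Or} would give the bound $1 + \sigma$, if one had a sharp $L^{1 + \sigma}$ estimate for $M_{\delta}$ with respect to this measure. In the plane such an estimate is available, see \cite{Mi} and \cite[Theorem 1.7]{OR}, but I am not aware of one for non-integer $\sigma > 1$. Projecting the segments to a space of lower dimension, and applying \eqref{K} there, only yields $1 + \lfloor \sigma \rfloor$.

Two observations remove the loss. First, if $\sigma = k/m$, the $m$-fold product of the family has $k$-dimensional directions, and \eqref{K} can be applied to a random projection of this product. The outcome is Proposition \ref{slices}. It bounds the set of heights at which a horizontal slice of the family is too concentrated, but it is efficient only when the relevant heights are the same for all the segments. Second, quasisymmetry forces nearby segments to be stretched in the same places. So the heights \emph{are} the same, if one looks at one short block of scales at a time, and at one narrow bundle of segments at a time. Proposition \ref{slices} has the same quantity on both sides, and can therefore be iterated over the blocks.

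Generic projections and projective changes of coordinates are used in a similar spirit in \cite{Ke,KM}. The energy in Proposition \ref{slices} is a dyadic version of the one of Hedberg and Wolff \cite{HW}. Distributing mass according to the diameters of images is a standard device in this subject, see for instance \cite{Ha}, and the final covering argument follows \cite{Or}.

\section{An estimate for slices}

Fix integers $k,m,d \geq 1$, write
\begin{displaymath} \sigma := k/m \quad \text{and} \quad q := 1 + 1/k, \end{displaymath}
and assume that \eqref{K} holds in $\R^{k + 1}$. The notation $a \lesssim b$ means that $a \leq Cb$, and $a \sim b$ means that $a \lesssim b \lesssim a$. In this section $C$ depends only on $k,m,d$ and $\epsilon$. All measures are finite Borel measures with bounded support, and $\Phi\mu$ is the push-forward of $\mu$ under a map $\Phi$.

A pair $\ell = (x,v) \in \R^{d} \times \R^{d}$ stands for the line $\ell(t) := (x + tv,t)$ in $\R^{d + 1}$. Its position at height $t \in \R$ and its slope are denoted by
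\begin{displaymath} \pi_{t}(\ell) := x + tv \quad \text{and} \quad \pi_{\infty}(\ell) := v. \end{displaymath}
For a dyadic number $r$, let $\calD_{r}$ be the family of half-open dyadic cubes of side $r$ in the Euclidean space under consideration. For a measure $\mu$ on that space, and dyadic numbers $\delta \leq R \leq 1$, set
\begin{displaymath} \calE_{r}(\mu) := \sum_{Q \in \calD_{r}} \mu(Q)^{q} \quad \text{and} \quad W_{\delta,R}(\mu) := \sum_{\delta \leq r \leq R} r^{-1/m}\calE_{r}(\mu). \end{displaymath}
Sums over scales are always dyadic. Since $\sigma/k = 1/m$, a probability measure with $\mu(Q) \leq C_{0} r^{\sigma}$ for all $r$ and all $Q \in \calD_{r}$ satisfies
\begin{equation}\label{frostmanW} W_{\delta,1}(\mu) \leq C_{0}^{1/k} \log_{2}(2/\delta). \end{equation}

Three elementary facts will be needed. First, if every cube in $\calD_{r}$ has positive mass for at most $P$ of the measures $\mu_{i}$, then
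\begin{equation}\label{add} \sum_{i} \calE_{r}(\mu_{i}) \leq \calE_{r}\Big(\sum_{i} \mu_{i}\Big) \leq P^{1/k} \sum_{i} \calE_{r}(\mu_{i}). \end{equation}
Second,
\begin{equation}\label{balls} \calE_{r}(\mu) \sim \int \mu(B(z,\rho))^{1/k} \, d\mu(z) \qquad \text{whenever } \rho \sim r. \end{equation}
Indeed, $\calE_{r}(\mu) \sim \calE_{r/2}(\mu)$ by H\"older's inequality, so one may assume that $\rho$ exceeds the diameter of the cubes in $\calD_{r}$. Then $Q \subset B(z,\rho)$ for $z \in Q \in \calD_{r}$, which gives one inequality. For the other, note that $B(z,\rho)$ meets boundedly many cubes $Q' \in \calD_{r}$, and that $\mu(Q)\mu(Q')^{1/k} \leq \mu(Q)^{q} + \mu(Q')^{q}$. Third, \eqref{balls} implies that
\begin{equation}\label{lip} \calE_{r}(\mu) \lesssim \calE_{r}(\Phi\mu) \qquad \text{for all $1$-Lipschitz maps } \Phi. \end{equation}

The next lemma is the usual dual form of \eqref{K}.

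\begin{lemma}\label{dual} Let $\mu$ be a measure on $\{(x,v) \in \R^{k} \times \R^{k} : |v| \leq 1\}$. Then, for $\epsilon > 0$ and dyadic $r \leq 1$,
\begin{displaymath} \int_{-1}^{1} \calE_{r}(\pi_{t}\mu) \, dt \lesssim r^{-\epsilon}\calE_{r}(\pi_{\infty}\mu). \end{displaymath}
\end{lemma}

\begin{proof} Denote the left hand side by $\Lambda$; it is finite. If $r \sim 1$, the right hand side is comparable to the $q$-th power of the total mass of $\mu$, and the claim is clear. So assume that $r$ is small. Define
\begin{displaymath} f(z,t) := (\pi_{t}\mu)(Q)^{1/k} \qquad \text{for } z \in Q \in \calD_{r} \text{ and } |t| \leq 1, \end{displaymath}
and $f(z,t) := 0$ for $|t| > 1$. Then
\begin{displaymath} \|f\|_{k + 1}^{k + 1} = r^{k}\Lambda \quad \text{and} \quad \Lambda = \int \int_{-1}^{1} f(x + tv,t) \, dt \, d\mu(x,v). \end{displaymath}
The function $f(\cdot,t)$ is constant on the cubes in $\calD_{r}$. Hence the inner integral is at most $r^{-k}$ times the integral of $f$ over the $\sqrt{k}r$-neighbourhood of the segment $\{(x + tv,t) : |t| \leq 1\}$. If $v'$ lies in the same cube of $\calD_{r}$ as $v$, this neighbourhood is covered by boundedly many tubes of length $1$ and radius $Cr$ in the direction $e(v') := (v',1)/|(v',1)|$. So the inner integral is $\lesssim M_{Cr}f(e(v'))$. By H\"older's inequality and \eqref{K},
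\begin{align*} \Lambda & \lesssim \sum_{Q \in \calD_{r}} (\pi_{\infty}\mu)(Q) \inf_{v' \in Q} M_{Cr}f(e(v'))\\
& \leq \calE_{r}(\pi_{\infty}\mu)^{k/(k + 1)} \Big( r^{-k} \int_{|v'| \leq 2} M_{Cr}f(e(v'))^{k + 1} \, dv' \Big)^{1/(k + 1)}\\
& \lesssim \calE_{r}(\pi_{\infty}\mu)^{k/(k + 1)} r^{-\epsilon/2} \Lambda^{1/(k + 1)}. \end{align*}
Rearranging completes the proof. \end{proof}

Here is the main estimate of the section. The dimension $d$ is arbitrary, and unrelated to $k$.

\begin{proposition}\label{slices} Let $\mu$ be a measure on $\R^{d} \times \R^{d}$, let $\epsilon > 0$, and let $\delta \leq R \leq 1$ be dyadic. Write $W := W_{\delta,R}$.
\begin{itemize}
\item[(a)] If $\pi_{\infty}\mu$ is concentrated on a cube in $\calD_{R}$, then
\begin{displaymath} \Big( \int_{-1}^{1} W(\pi_{t}\mu)^{m} \, dt \Big)^{1/m} \lesssim \delta^{-\epsilon} W(\pi_{\infty}\mu). \end{displaymath}
\item[(b)] If $I$ is a bounded interval, $t_{1} \in I$, and $\pi_{t_{1}}\mu$ is concentrated on a cube in $\calD_{R}$, then
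\begin{displaymath} \Big( \int_{I} W(\pi_{t}\mu)^{m} \, dt \Big)^{1/m} \lesssim \delta^{-\epsilon} |I|^{1/m} W(\pi_{t_{1}}\mu). \end{displaymath}
\end{itemize}
\end{proposition}

\begin{proof} To prove (a), write $D := md$, and regard the $m$-fold product $\tilde{\mu}$ of $\mu$ as a measure on $\R^{D} \times \R^{D}$. Then $\pi_{t}\tilde{\mu}$ is the $m$-fold product of $\pi_{t}\mu$, so
\begin{equation}\label{tensor} \calE_{r}(\pi_{t}\tilde{\mu}) = \calE_{r}(\pi_{t}\mu)^{m}, \qquad t \in \R \cup \{\infty\}. \end{equation}
The measure $\beta := \pi_{\infty}\tilde{\mu}$ is concentrated on a cube of side $R$. Let $v_{0}$ be a point of this cube.

Let $G$ be a random $k \times D$ matrix whose entries are independent, and uniformly distributed on $[-1/(D\sqrt{k}),1/(D\sqrt{k})]$. Then $\|G\| \leq D^{-1/2}$, and
\begin{equation}\label{smallBall} \mathbb{P}\{|Gw| \leq r\} \lesssim (r/|w|)^{k}, \qquad w \in \R^{D} \setminus \{0\}, \end{equation}
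as one sees by conditioning on all the columns except the one which multiplies the largest coordinate of $w$. Let $\mu_{G}$ be the image of $\tilde{\mu}$ under $(x,v) \mapsto (Gx,G(v - v_{0}))$. Its slopes have length at most $1$, and $\pi_{t}\mu_{G}$ is the image of $\pi_{t}\tilde{\mu}$ under the $1$-Lipschitz map $z \mapsto G(z - tv_{0})$. Fix a dyadic $r \in [\delta,R]$. By \eqref{tensor}, \eqref{lip} and Lemma \ref{dual},
\begin{equation}\label{form1} \int_{-1}^{1} \calE_{r}(\pi_{t}\mu)^{m} \, dt \lesssim \int_{-1}^{1} \calE_{r}(\pi_{t}\mu_{G}) \, dt \lesssim \delta^{-\epsilon/2}\calE_{r}(\pi_{\infty}\mu_{G}) \end{equation}
for every $G$. The expectation of the last energy is estimated by \eqref{balls}, Jensen's inequality, \eqref{smallBall}, and the subadditivity of $s \mapsto s^{1/k}$:
\begin{align*} \mathbb{E} \, \calE_{r}(\pi_{\infty}\mu_{G}) & \lesssim \int \Big( \int \mathbb{P}\{|G(v - v')| \leq r\} \, d\beta(v') \Big)^{1/k} \, d\beta(v)\\
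& \lesssim \int \Big( \sum_{r \leq \rho \leq R} (r/\rho)^{k}\beta(B(v,\sqrt{D}\rho)) \Big)^{1/k} \, d\beta(v)\\
& \lesssim \sum_{r \leq \rho \leq R} (r/\rho) \calE_{\rho}(\beta) = r\sum_{r \leq \rho \leq R} \big(\rho^{-1/m}\calE_{\rho}(\pi_{\infty}\mu)\big)^{m} \leq rW(\pi_{\infty}\mu)^{m}. \end{align*}
Together with \eqref{form1}, this shows that the function $t \mapsto r^{-1/m}\calE_{r}(\pi_{t}\mu)$ has norm $\lesssim \delta^{-\epsilon/2}W(\pi_{\infty}\mu)$ in $L^{m}([-1,1])$. There are at most $\log_{2}(2/\delta)$ values of $r$, so (a) follows from Minkowski's inequality.

To prove (b), one may assume that $t_{1} = 0$, after replacing $x$ by $x + t_{1}v$. For $h > 0$, let $\mu_{h}$ be the image of $\mu$ under $(x,v) \mapsto (hv,x)$, so that $\pi_{\infty}\mu_{h} = \pi_{0}\mu$. If $h \leq |t| \leq 2h$ and $\tau := h/t$, then $1/2 \leq |\tau| \leq 1$ and
\begin{displaymath} hv + \tau x = \tau(x + tv). \end{displaymath}
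Thus $\pi_{\tau}\mu_{h}$ is a $1$-Lipschitz image of $\pi_{t}\mu$. By \eqref{lip} and part (a),
\begin{displaymath} \int_{h \leq |t| \leq 2h} W(\pi_{t}\mu)^{m} \, dt \lesssim h\int_{-1}^{1} W(\pi_{\tau}\mu_{h})^{m} \, d\tau \lesssim h\delta^{-m\epsilon}W(\pi_{0}\mu)^{m}. \end{displaymath}
Summing over $h = 2^{-j}|I|$, $j \geq 1$, gives (b). \end{proof}

\section{Proof of the main theorem}

Two standard properties of quasisymmetric maps will be used. A quasisymmetric map extends to the completions of its domain and image, with the same distortion function, see \cite[Chapter 10]{He}. The other property is \cite[Proposition 10.8]{He}:

\begin{proposition}\label{diamComparison} Let $g$ be quasisymmetric with distortion function $\eta$. If $F \subset F'$ are subsets of its domain with $0 < \diam F \leq \diam F' < \infty$, then
\begin{displaymath} \frac{1}{2\eta(\diam F'/\diam F)} \leq \frac{\diam g(F)}{\diam g(F')} \leq \eta\left(\frac{2\diam F}{\diam F'}\right). \end{displaymath}
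\end{proposition}

The notation of the previous section remains in force, with $d := n - 1$.

\begin{proof}[Proof of Theorem \ref{main}] There are four steps.

\medskip
\noindent\emph{Step 1: reduction to a compact family.} Hausdorff dimension is countably stable. So, if $\calL$ is written as a countable union of subfamilies, one of them still satisfies \eqref{big}. One may therefore assume that $E$ is bounded, and that the infimum in \eqref{stretch} is at least some $c \in (0,1]$ independent of $L$. Then every $L \in \calL$ has the following property: whenever a subsegment $L' \subset L$ is divided into finitely many segments $L_{i}$,
\begin{equation}\label{partition} \sum_{i} (\diam g(L_{i}))^{u} \geq c \, (\diam g(L'))^{u}. \end{equation}

Extend $g$ to the compact set $\overline{E}$, with values in the completion of $X$. Choose a $G_{\delta}$ subset $Y$ of the completion with $X \subset Y$ and $\Hd Y = \Hd X$. Replace $\calL$ by the larger family of all segments $L \subset \overline{E}$ which have the property \eqref{partition} and satisfy $g(L) \subset Y$. In terms of the endpoints of $L$, the first condition is closed and the second is $G_{\delta}$. So $\calL$ is now a Borel family, and \eqref{big} still holds. Passing to a Borel subfamily, one may also assume that all the segments make an angle of at most $\pi/8$ with a fixed unit vector $e_{0}$.

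Suppose that $\Hd \widehat{E} > 1 + \sigma$. The set $\widehat{E}$ is analytic, so by \cite{Da} it contains a compact set of positive and finite $\calH^{s}$-measure for some $s \in (1 + \sigma,n)$. By the slicing theorem \cite[Theorem 10.10]{Ma}, almost every unit vector $e$ is normal to a hyperplane which meets this compact set in a set of dimension $s - 1 > \sigma$. Choose such an $e$ within angle $\pi/8$ of $e_{0}$. In the remaining case of \eqref{big}, where $\Hd S > \sigma$, take $e := e_{0}$. In both cases, rotate $e$ to the last coordinate vector.

Now every segment lies on a line $\ell = (x,v)$ with $|v| \leq 1$, and there is $t_{0} \in \R \cup \{\infty\}$ such that the points $\pi_{t_{0}}(\ell)$ form a set of dimension greater than $\sigma$. By countable stability once more, one may assume that the segments all lie over a common interval of heights with rational endpoints. After a similarity, which changes $t_{0}$ accordingly, this interval is $[0,1]$.

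The corresponding pairs $\ell$ form an analytic set. By \cite{Da} and Frostman's lemma, its image under $\pi_{t_{0}}$ carries a probability measure which gives mass at most $Cr^{\sigma}$ to balls of radius $r$. Lift this measure to the set of pairs by the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Kec}, restrict it to a suitable compact set of positive measure, and normalise. The result is a compact set $\Gamma \subset \{(x,v) : |v| \leq 1\}$ and a probability measure $\nu$ on $\Gamma$ such that:
\begin{itemize}
\item $\pi_{t_{0}}\nu$ is concentrated on a cube in $\calD_{1}$, and $(\pi_{t_{0}}\nu)(Q) \leq Cr^{\sigma}$ for all dyadic $r$ and $Q \in \calD_{r}$;
\item every segment $\ell([0,1])$, $\ell \in \Gamma$, has the property \eqref{partition};
\item $g$ is quasisymmetric on the compact set $K := \bigcup_{\ell \in \Gamma} \ell([0,1])$, and $g(K) \subset Y$.
\end{itemize}
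Fix $0 < p < u(1 + \sigma)$. It suffices to prove that $\calH^{p}(g(K)) > 0$.

\medskip
\noindent\emph{Step 2: distributing mass along the segments.} For $\ell \in \Gamma$ and an interval $I \subset [0,1]$, write
\begin{displaymath} w_{\ell}(I) := \diam g(\ell(I)). \end{displaymath}
This is a positive and continuous function of $\ell$. Note that $|I| \leq \diam \ell(I) \leq \sqrt{2}|I|$. Choose $\kappa > 1$ with $\eta(2/\kappa) \leq 1/2$. By Proposition \ref{diamComparison}, $w_{\ell}(I') \leq w_{\ell}(I)/2$ whenever $I' \subset I$ and $|I'| = |I|/\kappa$. Iterating this,
\begin{equation}\label{holder} w_{\ell}(I) \leq 2|I|^{\gamma} \diam g(K), \qquad \text{where } \gamma := \log 2/\log \kappa. \end{equation}
Next, apply Proposition \ref{diamComparison} with $F = \ell'(I)$ and $F' = \ell(I) \cup \ell'(I)$. It gives a constant $C_{0} \geq 1$, depending only on $\eta$ and $n$, such that
\begin{equation}\label{harnack} w_{\ell}(I) \leq C_{0}w_{\ell'}(I) \quad \text{if } |\pi_{t}(\ell) - \pi_{t}(\ell')| \leq 2\sqrt{d}|I| \text{ for all } t \in I. \end{equation}

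The parameters can now be fixed. Set
\begin{displaymath} \theta := \frac{\gamma(u(1 + \sigma) - p)}{3(k + 1)} \quad \text{and} \quad C_{1} := C_{0}^{2u}. \end{displaymath}
Choose an integer $J \geq 3d/\theta$, and a power of two $A \geq 2$ so large that
\begin{equation}\label{choiceA} C_{1} \leq A^{\theta/3} \quad \text{and} \quad 1/c \leq A^{\theta}. \end{equation}
Finally, let $\epsilon := \theta/(3(J + 2))$. From now on, implicit constants may depend on everything fixed so far.

Consider the half-open $A$-adic subintervals of $[0,1)$. For $\ell \in \Gamma$, define $\lambda_{\ell}([0,1)) := 1$, and then recursively
\begin{displaymath} \lambda_{\ell}(I') := \lambda_{\ell}(I) \cdot \frac{w_{\ell}(I')^{u}}{\sum_{I''} w_{\ell}(I'')^{u}}, \end{displaymath}
where $I'$ is one of the $A$ children of $I$, and $I''$ runs over all of them. Then $\lambda_{\ell}$ is finitely additive, and $\lambda_{\ell}(I)$ is positive and continuous in $\ell$. By \eqref{partition}, the denominator above is at least $cw_{\ell}(I)^{u}$. Also $w_{\ell}([0,1)) \gtrsim 1$ by compactness. So \eqref{choiceA} gives
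\begin{equation}\label{massBound} \lambda_{\ell}(I) \lesssim |I|^{-\theta}w_{\ell}(I)^{u} \end{equation}
for all $A$-adic intervals $I$.

The crucial property of $\lambda_{\ell}$ is that nearby segments divide their mass in nearly the same way. Let $I' \subset I$ be $A$-adic intervals with $|I'| = A^{-N}|I|$. Then
\begin{equation}\label{adapted} \frac{\lambda_{\ell}(I')}{\lambda_{\ell}(I)} \leq C_{1}^{N} \, \frac{\lambda_{\ell'}(I')}{\lambda_{\ell'}(I)} \quad \text{if } |\pi_{t}(\ell) - \pi_{t}(\ell')| \leq 2\sqrt{d}|I'| \text{ for all } t \in I. \end{equation}
Indeed, each ratio is a product of $N$ factors, and these only involve subintervals of $I$ of length at least $|I'|$. By \eqref{harnack}, each factor changes by at most $C_{0}^{2u}$ when $\ell$ is replaced by $\ell'$.

\medskip
\noindent\emph{Step 3: iteration over blocks of scales.} Put $a := (1 - 1/m)/q \in [0,1)$, so that
\begin{equation}\label{exponents} aq = 1 - 1/m \quad \text{and} \quad (1 - a)(k + 1) = 1 + \sigma. \end{equation}
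For an $A$-adic interval $I$, define a measure $\nu_{I}$ on $\Gamma$ by $d\nu_{I}(\ell) := \lambda_{\ell}(I)^{a} \, d\nu(\ell)$. Let $N \geq 1$, write
\begin{displaymath} \Delta := A^{-N} \quad \text{and} \quad \delta := \Delta^{J}, \end{displaymath}
and let $\calI_{j}$ be the family of $A$-adic intervals of length $\Delta^{j}$, for $0 \leq j \leq J$. The aim of this step is to prove that
\begin{equation}\label{key} \sum_{I \in \calI_{J}} \frac{1}{|I|} \int_{I} \calE_{\delta}(\pi_{t}\nu_{I}) \, dt \lesssim \delta^{-\theta}, \end{equation}
uniformly in $N$.

Fix a cube $\omega \in \calD_{\Delta}$, and let $\nu_{I}^{\omega}$ be the restriction of $\nu_{I}$ to the lines with slope in $\omega$. Write $W_{j} := W_{\delta,\Delta^{j}}$, and
\begin{displaymath} \Sigma_{j}^{\omega} := \sum_{I \in \calI_{j}} |I|^{1/m} \cdot \frac{1}{|I|} \int_{I} W_{j}(\pi_{t}\nu_{I}^{\omega}) \, dt. \end{displaymath}
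I claim that
\begin{equation}\label{step} \Sigma_{j + 1}^{\omega} \lesssim C_{1}^{N}\delta^{-\epsilon}\Sigma_{j}^{\omega}, \qquad 0 \leq j < J. \end{equation}

To see this, fix $I \in \calI_{j}$ and a height $t_{1} \in I$. Sort the lines into the bundles
\begin{displaymath} \Gamma_{B} := \{\ell \in \Gamma : \pi_{\infty}(\ell) \in \omega \text{ and } \pi_{t_{1}}(\ell) \in B\}, \qquad B \in \calD_{\Delta^{j + 1}}, \end{displaymath}
discarding the empty ones, and let $\mu_{B}$ be the restriction of $\nu_{I}$ to $\Gamma_{B}$. If two lines have slopes in $\omega$, the difference of their positions varies by at most $\sqrt{d}\Delta^{j + 1}$ over $I$. This has two consequences.

First, for $t \in I$, a cube of side at most $\Delta^{j + 1}$ has positive mass for only boundedly many of the measures $\pi_{t}\mu_{B}$. Second, two lines in the same bundle stay within distance $2\sqrt{d}\Delta^{j + 1}$ of each other over $I$, so \eqref{adapted} applies to them. Choose $\ell_{B} \in \Gamma_{B}$, and set
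\begin{displaymath} p_{B}(I') := \frac{\lambda_{\ell_{B}}(I')}{\lambda_{\ell_{B}}(I)}, \qquad I' \in \calI_{j + 1}, \; I' \subset I. \end{displaymath}
Then $\sum_{I'} p_{B}(I') = 1$, and \eqref{adapted} gives
\begin{displaymath} \nu_{I'}^{\omega} \leq \sum_{B} (C_{1}^{N}p_{B}(I'))^{a}\mu_{B}. \end{displaymath}
By the second inequality in \eqref{add}, and \eqref{exponents}, it follows that
\begin{displaymath} W_{j + 1}(\pi_{t}\nu_{I'}^{\omega}) \lesssim C_{1}^{N} \sum_{B} p_{B}(I')^{1 - 1/m}W_{j + 1}(\pi_{t}\mu_{B}), \qquad t \in I'. \end{displaymath}
Now apply H\"older's inequality, first on each $I'$ and then to the sum over $I'$. After that, use Proposition \ref{slices}(b) with $R = \Delta^{j + 1}$, which is legitimate because $\pi_{t_{1}}\mu_{B}$ is concentrated on $B$:
\begin{align*} \sum_{I' \subset I} |I'|^{1/m} & \cdot \frac{1}{|I'|} \int_{I'} W_{j + 1}(\pi_{t}\nu_{I'}^{\omega}) \, dt\\
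& \lesssim C_{1}^{N} \sum_{B} \sum_{I' \subset I} p_{B}(I')^{1 - 1/m} \Big( \int_{I'} W_{j + 1}(\pi_{t}\mu_{B})^{m} \, dt \Big)^{1/m}\\
& \leq C_{1}^{N} \sum_{B} \Big( \int_{I} W_{j + 1}(\pi_{t}\mu_{B})^{m} \, dt \Big)^{1/m}\\
& \lesssim C_{1}^{N}\delta^{-\epsilon}|I|^{1/m} \sum_{B} W_{j + 1}(\pi_{t_{1}}\mu_{B})\\
& \leq C_{1}^{N}\delta^{-\epsilon}|I|^{1/m} W_{j}(\pi_{t_{1}}\nu_{I}^{\omega}). \end{align*}
The last line uses the first inequality in \eqref{add}, and $W_{j + 1} \leq W_{j}$. The left hand side does not depend on $t_{1}$. Averaging over $t_{1} \in I$, and summing over $I \in \calI_{j}$, proves \eqref{step}.

It remains to look at the two ends of the iteration. For $j = 0$, one has $\nu_{[0,1)} = \nu$. If $t_{0} = \infty$, use Proposition \ref{slices}(a); otherwise use Proposition \ref{slices}(b) on an interval containing $[0,1]$ and $t_{0}$. Together with \eqref{add} and \eqref{frostmanW}, this yields
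\begin{displaymath} \sum_{\omega} \Sigma_{0}^{\omega} \leq \int_{0}^{1} W_{\delta,1}(\pi_{t}\nu) \, dt \lesssim \delta^{-\epsilon}W_{\delta,1}(\pi_{t_{0}}\nu) \lesssim \delta^{-2\epsilon}. \end{displaymath}
For $j = J$, one has $|I|^{1/m}W_{J} = \calE_{\delta}$. Only $\lesssim \Delta^{-d}$ cubes $\omega$ contain slopes of lines in $\Gamma$. So, by \eqref{add} and $J$ applications of \eqref{step}, the left hand side of \eqref{key} is
\begin{displaymath} \lesssim \Delta^{-d} \sum_{\omega} \Sigma_{J}^{\omega} \lesssim \delta^{-d/J} \cdot C_{1}^{NJ} \cdot \delta^{-(J + 2)\epsilon}. \end{displaymath}
Each of the three factors is at most $\delta^{-\theta/3}$, by the choices of $J$, $A$ and $\epsilon$. This proves \eqref{key}.

For each $N \geq 1$ and each $A$-adic interval $I$ of length $\delta = A^{-JN}$, choose $t_{I} \in I$ at which the integrand in \eqref{key} does not exceed its average over $I$. Then
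\begin{equation}\label{key2} \sum_{|I| = \delta} \sum_{Q \in \calD_{\delta}} (\pi_{t_{I}}\nu_{I})(Q)^{q} \lesssim \delta^{-\theta}. \end{equation}

\medskip
\noindent\emph{Step 4: the covering argument.} Assume that $\calH^{p}(g(K)) = 0$, and let $\rho > 0$ be small. By compactness, $g(K)$ is covered by finitely many non-empty relatively open sets $U_{i} \subset g(K)$ with
\begin{displaymath} \sum_{i} (\diam U_{i})^{p} < \rho. \end{displaymath}
Let $V_{i} := g^{-1}(U_{i}) \subset K$. These sets have positive diameter, since $K$ has no isolated points. If $\rho$ is small enough, then $\diam V_{i} \leq A^{-J}$ by the uniform continuity of $g^{-1}$. So there are numbers $\delta_{i} \in \{A^{-JN} : N \geq 1\}$ with
\begin{displaymath} \diam V_{i} \leq \delta_{i} < A^{J}\diam V_{i}. \end{displaymath}
For an $A$-adic interval $I$, let $\calA(I)$ be the set of lines $\ell \in \Gamma$ such that $\ell(I)$ meets some $V_{i}$ with $\delta_{i} = |I|$. This set is relatively open in $\Gamma$. For each $\ell$, the finitely many intervals $I$ with $\ell \in \calA(I)$ cover $[0,1)$, so their $\lambda_{\ell}$-masses add up to at least $1$. Integrating,
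\begin{equation}\label{total} 1 \leq \sum_{N \geq 1} \sum_{|I| = A^{-JN}} \int_{\calA(I)} \lambda_{\ell}(I) \, d\nu(\ell). \end{equation}

Fix $\delta = A^{-JN}$. For $|I| = \delta$ and $Q \in \calD_{\delta}$, define
\begin{displaymath} w(I,Q) := \sup\{w_{\ell}(I) : \ell \in \calA(I) \text{ and } \pi_{t_{I}}(\ell) \in Q\}, \end{displaymath}
with $\sup \emptyset := 0$. Suppose that $\ell(I)$ meets $V_{i}$, and $\delta_{i} = \delta$. Then Proposition \ref{diamComparison}, with $F = V_{i}$ and $F' = V_{i} \cup \ell(I)$, gives $w_{\ell}(I) \lesssim \diam U_{i}$. Moreover, $\ell(t_{I})$ lies within distance $\sqrt{2}\delta$ of $V_{i}$, so each index $i$ is relevant for only boundedly many pairs $(I,Q)$. Consequently $\sum_{I,Q} w(I,Q)^{p} \lesssim \rho$. Since $w(I,Q) \lesssim \delta^{\gamma}$ by \eqref{holder}, one obtains
\begin{equation}\label{form2} \sum_{I,Q} w(I,Q)^{u(1 + \sigma)} \lesssim \delta^{\gamma(u(1 + \sigma) - p)}\rho = \delta^{3(k + 1)\theta}\rho. \end{equation}
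Write $\lambda_{\ell}(I) = \lambda_{\ell}(I)^{1 - a}\lambda_{\ell}(I)^{a}$, and estimate the first factor by \eqref{massBound}. Then H\"older's inequality with exponents $k + 1$ and $q$, followed by \eqref{exponents}, \eqref{form2} and \eqref{key2}, gives
\begin{align*} \sum_{|I| = \delta} \int_{\calA(I)} & \lambda_{\ell}(I) \, d\nu(\ell) \lesssim \delta^{-\theta} \sum_{I,Q} w(I,Q)^{u(1 - a)}(\pi_{t_{I}}\nu_{I})(Q)\\
& \leq \delta^{-\theta} \Big( \sum_{I,Q} w(I,Q)^{u(1 + \sigma)} \Big)^{1/(k + 1)} \Big( \sum_{I,Q} (\pi_{t_{I}}\nu_{I})(Q)^{q} \Big)^{1/q}\\
& \lesssim \delta^{\theta}\rho^{1/(k + 1)}. \end{align*}
The right hand side is summable over $\delta = A^{-JN}$, so \eqref{total} yields $1 \lesssim \rho^{1/(k + 1)}$. The implicit constant does not depend on $\rho$, and this is a contradiction for $\rho$ small enough.

Hence $\calH^{p}(g(K)) > 0$ for all $p < u(1 + \sigma)$. Since $g(K) \subset Y$ and $\Hd Y = \Hd X$, the theorem follows. \end{proof}

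\end{document}
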